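\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\eo}{\mathrm{EO}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Approximate Submodular Function Minimization via Radix Sort}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Axelrod, Liu, and
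Sidford (SODA 2020) that a submodular function on $n$ elements with values in
$[-1,1]$ can be minimized to additive error $\eps$ with $\Ot(n/\eps^2)$
evaluations. Their algorithm estimates subgradients through a hierarchy of
data structures built on its past iterates. We show that the past is not
needed. Once a single subgradient of the Lov\'asz extension is known, a
subgradient at any other point can be estimated by choosing a random pass of
radix sort and running one binary search. The resulting algorithm is a random
walk on integer labels that makes $O(n\eps^{-2}\log n\,\log^2(1/\eps))$
evaluations.
\end{abstract}

\section{Introduction}

A real-valued function $f$ on the subsets of $[n]=\{1,\dots,n\}$ is
\emph{submodular} if the gain from adding an element to a set can only shrink
as the set grows. Cut functions, matroid ranks, and entropies are the standard
examples. In submodular function minimization (SFM) we have an oracle that
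returns $f(S)$ for any set $S$, and we want to find a set of least value with
few calls to it.

We study the approximate version, in which $f$ takes values in $[-1,1]$ and an
additive error $\eps$ is allowed. Subgradient descent on the Lov\'asz
extension solves it in $O(n/\eps^2)$ steps, but an exact subgradient costs
about $n$ oracle calls. Axelrod, Liu, and Sidford \cite{ALS20}, building on
Chakrabarty, Lee, Sidford, and Wong \cite{CLSW17}, reduced the amortized cost
of a step to $\Ot(1)$.\footnote{The notation $\Ot$ suppresses factors
polynomial in $\log n$ and $\log(1/\eps)$.} Both papers rely on consecutive
iterates being close, and their main work is to track how the subgradient
changes along the trajectory. In this paper we prove the same bound without
tracking anything.

\subsection{Our results}

We reprove the main theorem of \cite{ALS20} (Theorem~1 there), with explicit
logarithmic factors. We assume $n\ge2$ and $0<\eps\le1/2$, which loses no
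generality.

\begin{theorem}[Approximate SFM with nearly linearly many oracle calls]
\label{thm:main}
There is a randomized algorithm that, for every submodular
$f:2^{[n]}\to[-1,1]$, makes
$O(n\eps^{-2}\log n\,\log^2(1/\eps))=\Ot(n/\eps^2)$ oracle calls and outputs a
set $S$ with
\[ \E[f(S)]\le\min_{A\subseteq[n]}f(A)+\eps. \]
\end{theorem}

The bound on the number of calls holds in every run. As in \cite{ALS20},
Markov's inequality shows that the best of $\lceil\log_2(1/\delta)\rceil$
independent runs with parameter $\eps/2$ has error at most $\eps$ with
probability at least $1-\delta$.

What makes the proof short is a subgradient estimator that works at an
arbitrary point.

\begin{theorem}[Stochastic subgradients without history]
\label{thm:oracle}
Let $f:2^{[n]}\to[-1,1]$ be submodular. After $n+1$ initial oracle calls, the
following can be done for any $y\in[0,1]^n$ with $O(\log n)$ further calls:
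draw a random vector with at most one nonzero entry, of magnitude $O(\log n)$,
whose mean is a subgradient of the Lov\'asz extension at $y$.
\end{theorem}

The paper \cite{ALS20} also has extensions to sparse minimizers and to the
domains $[k]^n$ and $[0,1]^n$. We do not revisit those.

\subsection{Previous Work}

Gr\"otschel, Lov\'asz, and Schrijver \cite{GLS81} showed that SFM is solvable
in polynomial time, and Ene and Nguyen \cite{EN26} recently gave a strongly
polynomial algorithm with $O(n^2\log n)$ oracle calls.
Table~\ref{tab:results} lists the bounds for approximate SFM that come from
subgradient descent. We know of no earlier proof of the $\Ot(n/\eps^2)$ bound
other than that of \cite{ALS20}.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|c|l|}
\hline
Reference & Oracle calls & Source of the current subgradient\\
\hline\hline
Hazan and Kale \cite{HK12} & $O(n^2/\eps^2)$ & exact computation\\
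Chakrabarty et al.\ \cite{CLSW17} & $\Ot(n^{5/3}/\eps^2)$ & changes between consecutive iterates\\
Hamoudi et al.\ \cite{HRRS19} & $\Ot(n^{3/2}/\eps^2)$ & change since the last exact computation\\
Axelrod et al.\ \cite{ALS20} & $\Ot(n/\eps^2)$ & changes over dyadic time intervals\\
This paper & $\Ot(n/\eps^2)$ & binary digits of the current point\\
\hline
\end{tabular}
\caption{Subgradient methods for SFM with range $[-1,1]$ and additive error $\eps$.}
\label{tab:results}
\end{table}

We reuse three ideas from this line of work. Running descent with sparse
estimates comes from \cite{CLSW17}, and so does sampling a difference of two
subgradients by monotonicity and binary search. Writing the current
subgradient as a fixed one plus logarithmically many differences comes from
\cite{ALS20}. Graur, Jiang, and Sidford \cite{GJS23} also sample a subgradient
coordinate by binary search. They use the singleton marginals as upper bounds,
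and in our setting these can sum to order $n$. Radix sort is classical
\cite[Section~5.2.5]{Knuth}.

The new ingredients are Lemma~\ref{lem:shuffle} and its combination with radix
sort in Lemma~\ref{lem:radix}. The authors of \cite[Section~1.2]{CLSW17} note
that they would have preferred a fast one-shot estimator of the subgradient
but did not know of one. Theorem~\ref{thm:oracle} supplies one, at the price
of a single exact subgradient computed in advance.

\subsection{Organization}

Section~\ref{sec:overview} explains the idea. Section~\ref{sec:prelim} fixes
notation and proves the one classical lemma that we need.
Section~\ref{sec:sfm} proves both theorems. Appendix~\ref{sec:time}, which
those proofs do not use, shows that the work outside the oracle is also nearly
linear.

\subsection{Overview}
\label{sec:overview}

Each permutation $P$ of $[n]$ gives a subgradient $g^P$ of bounded $\ell_1$
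norm. We would like to pick a coordinate $i$ with probability proportional to
$|g^P_i|$. Partial sums of $g^P$ along $P$ are cheap to evaluate, but positive
and negative entries cancel in them, so binary search does not apply.

The remedy in \cite{CLSW17,ALS20} is to sample from $g^Q-g^P$ when $Q$ is
obtained from $P$ by moving $k$ elements. This difference splits into $O(k)$
blocks of constant sign, which are preprocessed with $O(k)$ oracle calls. The
dependence on $k$ shapes the rest of \cite{ALS20}. Every estimate is
sparsified so that iterates stay close, a sampling structure is built for each
interval in a dyadic family of time intervals, and the cost of building them
is amortized.

We use a different notion of closeness. Suppose that $P$ and $Q$ are two
interleavings of the same two lists, so that they may be $\Omega(n)$ moves
apart. Then the entries of $g^Q-g^P$ are bounded in absolute value by the
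increments of one bounded nondecreasing sequence, each term of which costs
four oracle calls. Binary search in this sequence samples the difference with
no preprocessing. A pass of radix sort changes a permutation in exactly this
way, and logarithmically many passes lead from the identity to any
permutation. So the sign blocks, the sparsification, the dyadic structures,
and the amortization all disappear. What remains is the textbook analysis of
stochastic subgradient descent.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Notation.} We write $e_i$ for the $i$th standard basis vector and
$\one_S$ for the indicator vector of $S\subseteq[n]$. The \emph{prefixes} of a
permutation $P=(P_1,\dots,P_n)$ of $[n]$ are the sets
$P[t]=\{P_1,\dots,P_t\}$ for $0\le t\le n$. The identity permutation is $\id$.

\paragraph{Submodular functions.} For $i\notin A$ let
$f(i\mid A)=f(A\cup\{i\})-f(A)$. From now on $f:2^{[n]}\to[-1,1]$ is
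submodular, which means that
\begin{equation}
\label{eq:submodular}
f(i\mid A)\ge f(i\mid B)\qquad\text{whenever $A\subseteq B$ and $i\notin B$.}
\end{equation}

\paragraph{Lov\'asz extension.} The \emph{greedy vector} $g^P\in\R^n$ of a
permutation $P$ is defined by
\[ g^P_{P_t}=f(P_t\mid P[t-1])\qquad(1\le t\le n). \]
If $P$ lists the coordinates of $y\in[0,1]^n$ in nonincreasing order, then the
Lov\'asz extension has value $f(\emptyset)+\ip{g^P}{y}$ at $y$, and $g^P$ is a
subgradient there \cite{Lov83}. The proof of Theorem~\ref{thm:main} needs only
the following facts. Part (a) is due to Edmonds \cite{Edm70}, and part (b) is
the $\ell_1$ bound of \cite{JB11,HK12}.

\begin{lemma}
\label{lem:greedy}
Let $P$ be a permutation of $[n]$.
\begin{enumerate}
\item[(a)] For every $S\subseteq[n]$ we have
$\ip{g^P}{\one_S}\le f(S)-f(\emptyset)$, with equality if $S$ is a prefix of $P$.
\item[(b)] $\|g^P\|_1\le4$.
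\end{enumerate}
\end{lemma}

\begin{proof}
If $P_t\in S$, then $g^P_{P_t}\le f(P_t\mid S\cap P[t-1])$ by
\eqref{eq:submodular}, with equality if $S$ is a prefix. Summed over
$P_t\in S$, the right sides telescope to $f(S)-f(\emptyset)$. This proves (a).
Taking $S=\{i:g^P_i>0\}$ gives
$\|g^P\|_1=2\ip{g^P}{\one_S}-\ip{g^P}{\one_{[n]}}
\le2f(S)-f(\emptyset)-f([n])\le4$.
\end{proof}

\paragraph{Unit samples.} All our estimates have the following form.

\begin{definition}
Let $v\in\R^n$ satisfy $\|v\|_1\le8$. A \emph{unit sample} of $v$ is a random
vector that equals $\sign(v_i)e_i$ with probability $|v_i|/8$ for each
$i\in[n]$, and equals $0$ with the remaining probability. Its mean is $v/8$.
\end{definition}

\section{Submodular Function Minimization by Radix Sort}
\label{sec:sfm}

We first build the estimator and then use it to drive a random walk.

\subsection{Sampling subgradients of the Lov\'asz extension}

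The first lemma handles two interleavings of the same two lists.

\begin{lemma}
\label{lem:shuffle}
Suppose we are given a partition of $[n]$ into two possibly empty sets $X,Y$,
and permutations $P,Q$ that induce the same order on $X$ and the same order on
$Y$. Then $d=g^Q-g^P$ satisfies $\|d\|_1\le8$, and a unit sample of $d$ can be
drawn with $O(\log n)$ oracle calls.
\end{lemma}

\begin{proof}
For $0\le t\le n$ define
\[
\phi_t=f(P[t]\cap X)+f(P[t]\cap Y)-f(P[t]\cup X)-f(P[t]\cup Y)\in[-4,4].
\]
We claim that
\begin{equation}
\label{eq:key}
|d_{P_t}|\le\phi_t-\phi_{t-1}\qquad(1\le t\le n).
\end{equation}
Let $i=P_t$, and assume by symmetry that $i\in X$. Let $A$ and $B$ be the sets
of elements that precede $i$ in $P$ and in $Q$, respectively. Adding $i$ to
$A$ changes neither $A\cap Y$ nor $A\cup X$, so
\[ \phi_t-\phi_{t-1}=f(i\mid A\cap X)-f(i\mid A\cup Y). \]
Since $P$ and $Q$ agree on $X$, we have $B\cap X=A\cap X$. Hence both $A$ and
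$B$ contain $A\cap X$ and are contained in $A\cup Y$. By
\eqref{eq:submodular}, both $g^P_i=f(i\mid A)$ and $g^Q_i=f(i\mid B)$ lie in
the interval $[f(i\mid A\cup Y),\,f(i\mid A\cap X)]$. This proves
\eqref{eq:key}.

By \eqref{eq:key}, the sequence $\phi$ is nondecreasing and
$\|d\|_1\le\phi_n-\phi_0\le8$. Draw $r$ uniformly from $[-4,4]$, and use
binary search to find the index $t$ with $\phi_{t-1}\le r<\phi_t$. If this
index exists and $r<\phi_{t-1}+|d_{P_t}|$, output $\sign(d_{P_t})e_{P_t}$.
Otherwise output $0$. By \eqref{eq:key}, coordinate $P_t$ is chosen exactly
when $r\in[\phi_{t-1},\phi_{t-1}+|d_{P_t}|)$, which has probability
$|d_{P_t}|/8$. We evaluated $O(\log n)$ terms of $\phi$ and at most one entry
of $d$, at four oracle calls each.
\end{proof}

Next we connect the identity to any sorted order by steps of this kind. Let
$b\ge1$ and $x\in\{0,1,\dots,2^b-1\}^n$. For $0\le j\le b$, let $P^j$ list the
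elements $i\in[n]$ by decreasing value of $x_i\bmod2^j$, breaking ties by
increasing $i$. Then $P^0=\id$, and $P^b$ sorts $x$ in nonincreasing order.
Define
\begin{equation}
\label{eq:d}
g(x)=g^{P^b},\qquad d^0(x)=g^{\id},\qquad
d^j(x)=g^{P^j}-g^{P^{j-1}}\quad(1\le j\le b).
\end{equation}

\begin{lemma}
\label{lem:radix}
Suppose that $g^{\id}$ is known. Choose $j\in\{0,\dots,b\}$ uniformly, and let
$\bz$ be a unit sample of $d^j(x)$. Then $\bz$ can be drawn with $O(\log n)$
oracle calls, and $\E[\bz]=g(x)/(8(b+1))$.
\end{lemma}

\begin{proof}
If $j=0$, the unit sample exists by Lemma~\ref{lem:greedy}(b) and needs no
oracle calls. If $j\ge1$, then $(x_i\bmod2^j)-(x_i\bmod2^{j-1})$ is either
$2^{j-1}$ or $0$. Let $X_j$ and $Y_j$ be the sets of $i$ for which it takes
these two values, respectively. On each set the sorting keys of $P^{j-1}$ and
$P^j$ differ by a constant, so the two permutations induce the same order on
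it, and Lemma~\ref{lem:shuffle} applies. The formula for the mean follows from
$\sum_{j=0}^b d^j(x)=g(x)$.
\end{proof}

\begin{example}
Let $b=3$ and $x=(2,7,4,1,6,3)$. Starting from $P^0=(1,2,3,4,5,6)$, pass $j$
moves the set $X_j$, shown underlined, to the front:
\[
P^1=(\underline{2,4,6},1,3,5),\qquad
P^2=(\underline{2,6,1,5},4,3),\qquad
P^3=(\underline{2,5,3},6,1,4).
\]
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Compute $g^{\id}$ with $n+1$ calls. Given $y$, let $x_i=|\{k:y_k<y_i\}|$ and
$b=\lceil\log_2n\rceil$. Then $P^b$ sorts $y$, so $g(x)$ is a subgradient at
$y$. Output $8(b+1)\bz$, with $\bz$ as in Lemma~\ref{lem:radix}.
\end{proof}

\subsection{The minimization algorithm}

For a vector $x$ and an integer $\ell$, let $S_\ell(x)=\{i:x_i\ge\ell\}$.

\begin{algorithm}[h]
\caption{\textsc{RadixSFM}$(f,\eps)$. Outputs a set whose expected value is
within $\eps$ of the minimum.}
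\label{alg:sfm}
\begin{algorithmic}[1]
\State Let $b$ be the least positive integer with $8(b+1)\le\eps(2^b-1)$.
\State $K\gets2^b-1$, \ $T\gets nK^2$, \ $x^0\gets0\in\R^n$.
\State Compute $g^{\id}$.
\For{$s=0$ to $T-1$}
  \State Choose $j\in\{0,\dots,b\}$ uniformly and draw a unit sample $\bz^s$ of $d^j(x^s)$.
  \Comment{Lemma~\ref{lem:radix}}
  \State $x^{s+1}\gets x^s-\bz^s$, with each coordinate clipped to $[0,K]$.
\EndFor
\State \Return $S_\ell(x^s)$ for independent uniform $s\in\{0,\dots,T-1\}$ and $\ell\in[K]$.
\end{algorithmic}
\end{algorithm}

\paragraph{Description of Algorithm~\ref{alg:sfm}.} Each element carries a
label in $\{0,\dots,K\}$. A step changes at most one label, by $\pm1$, using
only the current labels, the vector $g^{\id}$, and fresh randomness. The
output is a random level set at a random time. After division by $K$, the walk
is projected stochastic subgradient descent on the Lov\'asz extension.

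\paragraph{Analysis of Algorithm~\ref{alg:sfm}.} We use the standard
squared-distance argument (see, e.g., \cite{Bub15}), which we give in full.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S^*$ minimize $f$, and let $x^*=K\one_{S^*}$. Every
$x\in\{0,\dots,K\}^n$ equals $\sum_{\ell=1}^K\one_{S_\ell(x)}$, and each
$S_\ell(x)$ is a prefix of the permutation that defines $g(x)$. So
Lemma~\ref{lem:greedy}(a) gives
\begin{equation}
\label{eq:gap}
\sum_{\ell=1}^K\bigl(f(S_\ell(x))-f(S^*)\bigr)\le\ip{g(x)}{x-x^*}.
\end{equation}
Clipping does not increase the distance to $x^*\in[0,K]^n$, and
$\|\bz^s\|_2\le1$. Therefore
\[
\|x^{s+1}-x^*\|_2^2\le\|x^s-x^*\|_2^2-2\ip{\bz^s}{x^s-x^*}+1.
\]
Summing over $s$ and using $\|x^0-x^*\|_2^2\le nK^2=T$, we get
$\sum_{s=0}^{T-1}\ip{\bz^s}{x^s-x^*}\le T$. By Lemma~\ref{lem:radix},
$g(x^s)=8(b+1)\,\E[\bz^s\mid x^s]$. Together with \eqref{eq:gap}, this shows
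that the output $S$ satisfies
\[
\E[f(S)]-f(S^*)
\le\frac1{KT}\sum_{s=0}^{T-1}\E\ip{g(x^s)}{x^s-x^*}
=\frac{8(b+1)}{KT}\,\E\sum_{s=0}^{T-1}\ip{\bz^s}{x^s-x^*}
\le\frac{8(b+1)}{K}\le\eps.
\]

It remains to count oracle calls. The minimality of $b$ gives
$\eps(2^{b-1}-1)<8b$, so $b=O(\log(1/\eps))$ and
$K=O(\eps^{-1}\log(1/\eps))$. By Lemma~\ref{lem:radix}, the total number of
calls is $n+1+O(T\log n)=O(n\eps^{-2}\log n\,\log^2(1/\eps))$.
\end{proof}

\appendix

\section{Running time of Algorithm~\ref{alg:sfm}}
\label{sec:time}

Theorem~\ref{thm:main} counts oracle calls, so its proof may recompute the
permutations $P^j$ at every step. Here we check that ordinary search trees
make the total time nearly linear as well. We use the model of \cite{CLSW17},
in which the oracle receives a linked list holding a permutation $P$ and a
position $t$, and returns $f(P[t])$ in time $\eo\ge1$. Arithmetic operations
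and uniform random draws take unit time.

\begin{lemma}
Algorithm~\ref{alg:sfm} can be implemented in time $\Ot(n\eps^{-2}\cdot\eo)$.
\end{lemma}

\begin{proof}
For $j\ge1$, the permutation $P^j$ lists $X_j$ and then $Y_j$. Let $\bar P^j$
be $P^j$ with these two blocks exchanged. Store each of the $2b+1$
permutations $P^0,\dots,P^b,\bar P^1,\dots,\bar P^b$ as a linked list, indexed
by a balanced search tree with subtree sizes. In the tree for $P^{j-1}$, also
store the number of elements of $X_j$ in each subtree. In every one of these
permutations, the sorting key of $i$ depends only on $i$ and $x_i$. Changing
one label therefore takes one deletion and one insertion per tree, for
$O(b\log n)$ time in total.

For a prefix $A=P^{j-1}[t]$, we can find $a=|A\cap X_j|$ in $O(\log n)$ time.
The four sets in the definition of $\phi_t$ are then prefixes of stored
permutations:
\begin{align*}
A\cap X_j&=P^j[a], & A\cup X_j&=P^j[\,|X_j|+t-a\,],\\
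A\cap Y_j&=\bar P^j[t-a], & A\cup Y_j&=\bar P^j[\,|Y_j|+a\,].
\end{align*}
An entry of $d^j(x)$ needs only the positions of one element in $P^{j-1}$ and
$P^j$, and four oracle calls. A unit sample of $g^{\id}$ takes one binary
search in the precomputed partial sums of the numbers $|g^{\id}_i|$. So a step
takes time $O((\eo+b+\log n)\log n)$. Finally, we draw the output time $s$ in
advance and stop the walk there, so that no past iterate is stored.
Initialization and output take time $O(n\cdot\eo+bn\log n)$.
\end{proof}

\end{document}
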